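\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\TSP}{TSP}

\title{Chv\'atal and Split Ranks of Extended Formulations}
\author{Claude}
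\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching polytope has no small extended formulation, yet it arises from a small integer program by one round of Chv\'atal cuts. We prove that the cut polytope has no description of this kind, whatever auxiliary variables and coefficients are used. If a mixed-integer formulation with $s$ inequalities of the cut polytope of $K_{n+1}$ becomes exact after $c$ rounds of all Chv\'atal cuts and $t$ rounds of all split cuts, then $3^t(c+1)\log_2(s+n)\ge n/70$. Thus any bounded number of rounds requires size $2^{\Omega(n)}$, and polynomial size forces Chv\'atal rank $\Omega(n/\log n)$ and split rank $\Omega(\log n)$. Similar bounds follow for traveling salesman and stable set polytopes. The method also shows that the rank hierarchy for cyclic transversal polytopes needs $\Omega(n/\log n)$ levels under every polynomial-size encoding of the cut polytope. Finally, we settle two questions of Frede, Kaibel, and Merkert on cyclic transversal polytopes.
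\end{abstract}

\section{Introduction}

This paper is about extended formulations that may be strengthened, free of charge, by entire closures of cutting planes. All logarithms are to base two.

\begin{definition}\label{def:formulation}
A \emph{formulation} of a polytope $P$ consists of a rational polyhedron $Q\subseteq\R^m$, a set $J\subseteq[m]$, and a rational affine map $\pi$ such that
\[
 P=\conv\pi(Q_J),\qquad Q_J:=\{z\in Q: z_j\in\Z\text{ for all }j\in J\}.
\]
It has \emph{size} $s\ge1$ if $Q$ is described by $s$ inequalities and any number of equations.

An affine function on $\R^m$ is \emph{integral} if its coefficients, including the constant term, are integers and it depends only on the coordinates in $J$. A \emph{Chv\'atal cut} for $Q$ is an inequality $g\ge0$ with $g$ integral and $g>-1$ on $Q$. A \emph{split cut} for $Q$ is a linear inequality that is valid for both $Q\cap\{h\le0\}$ and $Q\cap\{h\ge1\}$, for some integral $h$. A \emph{Chv\'atal round} adds all Chv\'atal cuts to $Q$, and a \emph{split round} adds all split cuts.

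The formulation is \emph{$(c,t)$-exact} if $c$ Chv\'atal rounds and $t$ split rounds, in some order, produce a set whose image under $\pi$ is $P$. Its \emph{Chv\'atal rank} is the least $c$ for which it is $(c,0)$-exact, and its \emph{split rank} is the least $t$ for which it is $(0,t)$-exact.
\end{definition}

Both kinds of rounds preserve $Q_J$ and turn rational polyhedra into rational polyhedra. For Chv\'atal rounds this is Schrijver's theorem~\cite{Schrijver80}, applied to the projection of $Q$ to the coordinates in $J$. For split rounds it is due to Cook, Kannan, and Schrijver~\cite{CKS}. Split cuts include Chv\'atal cuts, Gomory's mixed-integer cuts, and mixed-integer rounding cuts.

The $(0,0)$-exact formulations are the usual extended formulations~\cite{Yannakakis}. Two examples show how much a single round adds.

\begin{example}\label{ex:matching}
By Edmonds' theorem~\cite{Edmonds}, the degree and nonnegativity constraints form a $(1,0)$-exact formulation of the matching polytope. In contrast, its extended formulations have exponential size~\cite{Rothvoss}, and by a recent result so do its semidefinite lifts~\cite{OpenAI}.
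\end{example}

\begin{example}\label{ex:ctp}
Following Frede, Kaibel, and Merkert~\cite{FKM}, let $\B=(\B(1),\dots,\B(k))$ be a sequence of non-empty \emph{blocks} $\B(i)\subseteq\F^d$, of \emph{size} $\sum_i|\B(i)|$. A \emph{transversal} $\xi$ picks an element $\xi(i)$ from each block. It is \emph{cyclic} if $\sum_i\xi(i)=0$. Its incidence vector $v$ has $v^i_\omega=1$ if $\xi(i)=\omega$, and $v^i_\omega=0$ otherwise. The convex hulls of the incidence vectors of all transversals and of the cyclic ones are $\TP(\B)$ and the \emph{cyclic transversal polytope} $\CTP(\B)$. For $\eta\in\F^d\setminus\{0\}$ and $I\subseteq[k]$ of odd cardinality, the \emph{lifted odd-set (LOS) inequality} is
\begin{equation}\label{eq:los}
 \sum_{i\in I}(1-y_i)+\sum_{i\notin I}y_i\ge1,
 \qquad\text{where } y_i:=\sum_{\omega\in\B(i):\,\eta^T\omega=1}v^i_\omega .
\end{equation}
The constraints $v\in\TP(\B)$ and $\sum_{i,\omega}\omega_jv^i_\omega=2z_j$ for $j\in[d]$, with all variables integer, are a formulation of $\CTP(\B)$. Modulo these equations, $\sum_iy_i$ is twice an integral function. Hence the left-hand side of~\eqref{eq:los} can be written as $2g+1$ with $g$ integral, and $g\ge-\frac12$ on the relaxation. So every LOS inequality is a Chv\'atal cut.
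\end{example}

Example~\ref{ex:matching} shows that lower bounds for linear and semidefinite extended formulations do not separate matching from NP-hard problems. In~\cite{FKM}, the polytopes of all problems in NP are represented as projections of cyclic transversal polytopes of polynomial size, and the authors propose to study LOS inequalities and a hierarchy of relaxations on such representations. This leads to a general question. Can a good choice of auxiliary variables give the cut polytope or the traveling salesman polytope a theorem like that of Edmonds?

We show that it cannot. We work with the \emph{correlation polytope}
\[
 \COR(n):=\conv\{xx^T:x\in\{0,1\}^n\},
\]
which is affinely isomorphic to the cut polytope of $K_{n+1}$~\cite{DeSimone}.

\begin{theorem}\label{thm:main}
If $\COR(n)$ has a $(c,t)$-exact formulation of size $s$, then
\[
 3^t\,(c+1)\,\log(s+n)\ \ge\ \frac{n}{70}.
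\]
\end{theorem}

The theorem uses no complexity assumption. It restricts neither the number of integer or continuous variables, nor the coefficients of the formulation, the cuts, or the disjunctions.

The case $c=t=0$ is, up to the constant, the theorem of Fiorini, Massar, Pokutta, Tiwary, and de Wolf~\cite{FMPTW}; see~\cite{KW} for a short proof with a better constant. Later work strengthened the model in the direction of semidefinite programming~\cite{LRS,KL} or allowed a limited number of integer variables~\cite{HWZ,CWZ}. Lower bounds on Chv\'atal ranks are known for specific formulations, in particular for the standard ones of the cut and traveling salesman polytopes~\cite{CCH}. Such bounds need not survive the introduction of auxiliary variables. Indeed, Bodur, Dash, and G\"unl\"uk~\cite{BDG} showed that every relaxation of a $0/1$ set has an extension, possibly with very many inequalities, that becomes exact after one split round. For efficiently described formulations of NP-hard problems, Boyd and Pulleyblank observed that bounded Chv\'atal rank would imply $\mathrm{NP}=\mathrm{coNP}$ (see~\cite[Sec.~23.6]{SchrijverBook}). We are not aware of an earlier unconditional bound that applies to all formulations, even for one Chv\'atal round.

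The proof has two parts. In Section~\ref{sec:boxes} we find two parallel hyperplanes whose $0/1$-points are statistically almost indistinguishable by the slacks of a given small formulation. In Section~\ref{sec:tame} we introduce a property of nonnegative functions that limits their ability to make this distinction, and we show that it survives rounding and splitting. Section~\ref{sec:closures} combines the two parts. Section~\ref{sec:rank} treats the hierarchy of~\cite{FKM}, and Section~\ref{sec:questions} answers two further questions from that paper.

\section{Boxes and parallel hyperplanes}
\label{sec:boxes}

In this section and the next, we set $X:=\{0,1\}^n$ and fix arbitrary functions
\[
 a_1,\dots,a_s:X\to\R_{\ge0}.
\]
Later they will be the slacks of a formulation.

\begin{definition}
A \emph{box of order $D\ge1$} is a set of the form
\[
 \{x\in X: a_{j_1}(x)>\tau_1,\ \dots,\ a_{j_D}(x)>\tau_D\}
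\]
with $j_1,\dots,j_D\in[s]$ and $\tau_1,\dots,\tau_D\in\R$. For $p:X\to\R$, let $\|p\|_D$ be the minimum of $\sum_A|\gamma_A|$ over all representations $p=\sum_A\gamma_A\one_A$ by boxes $A$ of order $D$. If there is no such representation, we set $\|p\|_D=\infty$.
\end{definition}

Negative thresholds show that $X$ is a box and that boxes of order $D$ also have order $D+1$. The following facts are immediate.

\begin{remark}\label{rem:norm}
The function $\|\cdot\|_D$ is homogeneous and subadditive, and its unit ball is compact. Moreover,
\[
 \|1\|_D\le1,\qquad \max_{x}|p(x)|\le\|p\|_D,\qquad \|p\|_{D+1}\le\|p\|_D,\qquad \|pq\|_{2D}\le\|p\|_D\|q\|_D .
\]
For $L>0$ we have $\min\{a_j,L\}=\int_0^L\one_{\{a_j>\tau\}}\,d\tau$, and hence $\|\min\{a_j,L\}\|_1\le L$.
\end{remark}

The next lemma is a discrepancy estimate. It rests on a second moment computation for random subset sums, as in~\cite{IN}, and on the dyadic decomposition from the Rademacher--Menshov inequality. Halfspaces with large weights and small discrepancy are familiar in communication complexity~\cite{GHR,Sherstov}. Random exponentially large weights were used by Rothvoss and Sanit\`a~\cite{RS} to bound Chv\'atal ranks in the original space.

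\begin{lemma}\label{lem:hyperplanes}
For every $D\ge1$ there are $w\in\Z^n$ and $b\in\Z$ such that the sets
\[
 Z_0:=\{x\in X:w^Tx=b\}\quad\text{and}\quad Z_1:=\{x\in X:w^Tx=b+1\}
\]
have the following properties. The set $Z_0$ is non-empty, and every $p:X\to\R$ with $p=0$ on $Z_0$ and $p\ge1$ on $Z_1$ satisfies
\begin{equation}\label{eq:key}
 n\ \le\ 4\log(1+\|p\|_D)+(6D+8)\log(s+n).
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=2^{\lceil n/2\rceil}$, and choose $w$ uniformly at random from $[M]^n$. For $A\subseteq X$ and $b\in\Z$ put
\[
 \Delta_A(b):=|\{x\in A:w^Tx=b+1\}|-|\{x\in A:w^Tx=b\}| .
\]
Expanding the square gives
\[
 \mathbb{E}\sum_{b\in\Z}\Delta_A(b)^2=\sum_{x,x'\in A}\bigl(2\rho_{x-x'}(0)-\rho_{x-x'}(1)-\rho_{x-x'}(-1)\bigr),
\]
where $\rho_u(i)$ is the probability of $w^Tu=i$. A term with $x=x'$ equals $2$. If $x$ and $x'$ differ in exactly one coordinate, then $\rho_{x-x'}(0)=0$, and the term is at most $0$.

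Suppose they differ in at least two coordinates. The convolution of two uniform distributions on $M$ consecutive integers changes by at most $M^{-2}$ between neighboring integers, and further convolutions preserve this bound. So the term is at most $2M^{-2}$. Since $|A|\le M^2$, we obtain
\begin{equation}\label{eq:second}
 \mathbb{E}\sum_{b\in\Z}\Delta_A(b)^2\le2|A|+2|A|^2M^{-2}\le4|A| .
\end{equation}

Next we treat all boxes simultaneously. For each $j\in[s]$, order $X$ by non-increasing value of $a_j$. For each $e\in\{0,\dots,n\}$, cut this order into consecutive intervals of length $2^e$, and call the resulting partition $\mathcal{P}_{j,e}$. A set $\{a_j>\tau\}$ is an initial segment of the order. It is therefore a disjoint union of intervals, at most one from each of $\mathcal{P}_{j,0},\dots,\mathcal{P}_{j,n}$.

For each of the $(s(n+1))^D$ sequences of $D$ such partitions, form their common refinement. Let $\mathcal{C}$ be the list of the cells of all these refinements. Every box $A$ of order $D$ is a disjoint union of at most $(n+1)^D$ members of $\mathcal{C}$. By the Cauchy--Schwarz inequality,
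\[
 \Delta_A(b)^2\le\Phi(b):=(n+1)^D\sum_{C\in\mathcal{C}}\Delta_C(b)^2 .
\]
The cells of each refinement have total cardinality $2^n$. Thus, by~\eqref{eq:second}, we can fix $w$ such that
\[
 \sum_{b\in\Z}\Phi(b)\le4\,\bigl(s(n+1)^2\bigr)^D\,2^n .
\]
Let $N(b)$ be the number of $x\in X$ with $w^Tx=b$. At most $nM+1$ of these numbers are non-zero, so
\[
 \sum_{b\in\Z}N(b)^2\ge\frac{4^n}{nM+1}\ge\frac{2^{3n/2}}{\sqrt2\,(n+1)} .
\]
Hence there is some $b$ with $N(b)>0$ and $\Phi(b)\le\varepsilon^2N(b)^2$, where $\varepsilon>0$ is defined by
\[
 \varepsilon^2:=6(n+1)\bigl(s(n+1)^2\bigr)^D\,2^{-n/2}.
\]
For this $b$, every box $A$ of order $D$ satisfies
\begin{equation}\label{eq:disc}
 \bigl|\,|A\cap Z_1|-|A\cap Z_0|\,\bigr|\le\varepsilon|Z_0| .
\end{equation}

Now let $p$ be as in the statement. We apply~\eqref{eq:disc} to $X$ and to the boxes in an optimal representation of $p$, and find
\[
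 (1-\varepsilon)|Z_0|\le|Z_1|\le\sum_{x\in Z_1}p(x)-\sum_{x\in Z_0}p(x)\le\varepsilon\|p\|_D|Z_0| .
\]
Thus $\varepsilon(1+\|p\|_D)\ge1$. Taking logarithms yields~\eqref{eq:key}, because $\log(6(n+1))\le4\log(s+n)$ and $\log(s(n+1)^2)\le3\log(s+n)$.
\end{proof}

\section{Tame functions}
\label{sec:tame}

We would like to apply Lemma~\ref{lem:hyperplanes} to the slack of a cut. However, a slack may take values on many different scales, and a later round may magnify any of them. We therefore control each scale separately.

\begin{definition}
Let $f:X\to\R_{\ge0}$ and $L>0$. A \emph{truncation of $f$ at $L$} is a function $p:X\to\R$ with
\[
 \min\{f,L\}\le p\le f .
\]
For $K\ge1$, we call $f$ \emph{$(D,K)$-tame} if for every $L>0$ it has a truncation $p$ at $L$ with $\|p\|_D\le KL$.
\end{definition}

A truncation at $L$ agrees with $f$ wherever $f\le L$. Elsewhere it may take any value between $L$ and $f$.

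\begin{remark}\label{rem:tame}
The following statements hold.
\begin{enumerate}
\item The functions $1,a_1,\dots,a_s$ are $(1,1)$-tame.
\item Nonnegative multiples of $(D,K)$-tame functions are $(D,K)$-tame.
\item A sum of $m$ functions that are $(D,K)$-tame is $(D,mK)$-tame.
\item Pointwise limits of $(D,K)$-tame functions are $(D,K)$-tame.
\end{enumerate}
\end{remark}

The first statement follows from Remark~\ref{rem:norm}, and the second by rescaling $L$. For the third, add truncations at the same level and use $\sum_i\min\{f_i,L\}\ge\min\{\sum_if_i,L\}$. The fourth follows from the compactness of the unit ball of $\|\cdot\|_D$.

\begin{lemma}\label{lem:chvatal}
Let $g:X\to\Z_{\ge0}$. If $g+1$ is $(D,K)$-tame, then $g$ is $(D,3K)$-tame.
\end{lemma}

\begin{proof}
For $L\ge1$, take a truncation of $g+1$ at $L+1$ as in the definition of tameness, and subtract $1$. This gives a truncation $p_L$ of $g$ at $L$ with $\|p_L\|_D\le K(L+1)+1\le3KL$.

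For $L<1$, take $Lp_1$, which has norm at most $3KL$. It vanishes where $g=0$. At all other points we have $g\ge1$, and thus $L\le Lp_1\le g$.
\end{proof}

This argument uses that $g$ has no values strictly between $0$ and $1$. The slack of a split cut has no such gap. But wherever that slack is very small, the split function takes only the values $0$ and $1$, and it can serve as a switch between the two sides of the disjunction.

\begin{lemma}\label{lem:split}
Let $f:X\to\R_{\ge0}$, $h:X\to\Z$, and $\lambda_1,\lambda_2>0$. Suppose that
\[
 f_1:=f+\lambda_1h\qquad\text{and}\qquad f_2:=f+\lambda_2(1-h)
\]
are nonnegative and $(D,K)$-tame. Then $f$ is $(2D,95K^3)$-tame.
\end{lemma}

\begin{proof}
Exchanging $h$ with $1-h$ and scaling, we may assume $\lambda_1=1\le\lambda_2=:\lambda$. With $\theta:=\lambda/(1+\lambda)<1$, the function
\[
 f+\theta=\frac{\lambda f_1+f_2}{1+\lambda}
\]
is $(D,2K)$-tame. Truncating it at $L+\theta$ and subtracting $\theta$, we obtain for every $L>0$ a truncation $P_L$ of $f$ at $L$ with
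\begin{equation}\label{eq:coarse}
 \|P_L\|_D\le2K(L+1)+1 .
\end{equation}
Put $\beta:=16K^2$. If $\beta L>1$, then $\|P_L\|_D\le3K(L+1)\le3K(1+\beta)L\le51K^3L$, and we are done. So we assume $\beta L\le1$ from now on.

Let $S:=\{x\in X:f(x)<1\}$. On $S$, the inequality $f_1\ge0$ gives $h>-1$, and $f_2\ge0$ gives $h<2$. Hence
\[
 h\in\{0,1\}\quad\text{and}\quad f_1<2\qquad\text{on }S .
\]
Let $q:=P_1$. Then $\|q\|_D\le5K$ by~\eqref{eq:coarse}. We have $q=f$ on $S$ and $1\le q\le f$ outside $S$. Let $q_1$ be a truncation of $f_1$ at $2$ with $\|q_1\|_D\le2K$. Then $q_1=f_1=f+h$ on $S$, so $\chi:=q_1-q$ satisfies
\[
 \chi=h\ \text{ on }S\qquad\text{and}\qquad\|\chi\|_D\le7K .
\]
Let $r_1$ and $r_2$ be truncations of $f_1$ and $f_2$ at $L$, both of norm at most $KL$, and put
\[
 u:=(1-\chi)\,r_1+\chi\,r_2 .
\]
By Remark~\ref{rem:norm} we have $\|u\|_{2D}\le15K^2L$. At a point of $S$, either $h=0$, $f_1=f$, and $u=r_1$, or $h=1$, $f_2=f$, and $u=r_2$. Therefore
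\begin{equation}\label{eq:onS}
 \min\{f,L\}\le u\le f\qquad\text{on }S .
\end{equation}

It remains to correct $u$ outside $S$. We claim that the convex combination
\[
 p:=(1-\beta L)\,u+\beta L\,q
\]
is a truncation of $f$ at $L$. On $S$ this follows from~\eqref{eq:onS} and $q=f$. Outside $S$ we have $|u|\le15K^2L<1\le f$ and $1\le q\le f$. Thus $p\le f$ and
\[
 p\ge-15K^2L+\beta L=K^2L\ge L
\]
hold there, which proves the claim. Finally, $\|p\|_{2D}\le15K^2L+5K\beta L\le95K^3L$.
\end{proof}

\section{Closures of extended formulations}
\label{sec:closures}

Consider a formulation of size $s$, and let $z(x)\in Q_J$ be an arbitrary point for each $x\in X$. We take $a_j(x)$ to be the slack of the $j$-th inequality of $Q$ at $z(x)$. An affine function $f$ is called $(D,K)$-tame if $x\mapsto f(z(x))$ is.

\begin{proposition}\label{prop:rounds}
Let $Q'$ arise from $Q$ by $c$ Chv\'atal rounds and $t$ split rounds, in any order. Then every affine function that is nonnegative on $Q'$ is $(2^t,K)$-tame, for some $K$ with
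\[
 \log K\le3^t\bigl(c+\tfrac32\bigr)\log\bigl(95(s+1)\bigr).
\]
\end{proposition}

\begin{proof}
We regard affine functions as functions on the affine space defined by the equations of $Q$. Let $E$ be the linear span of the constant $1$ and the $s$ slack functions, so that $\dim E\le s+1$. For a polyhedron $R\subseteq Q$, let $V(R)$ be the cone of affine functions that are nonnegative on $R$.

We show that each polyhedron $R$ in the sequence of rounds has the following property, for suitable $(D,K)$:
\begin{equation}\label{eq:inv}
 V(R)\subseteq E,\quad\text{and all members of $V(R)$ are $(D,K)$-tame.}
\end{equation}
All these polyhedra contain the points $z(x)$, and integral functions take integer values at these points. For $R=Q$, Farkas' lemma and Remark~\ref{rem:tame} give~\eqref{eq:inv} with $(D,K)=(1,s+1)$.

Now assume~\eqref{eq:inv} for $R$. If $g\ge0$ is a Chv\'atal cut for $R$, then $g+1\in V(R)$. Hence $g\in E$, and $g$ is $(D,3K)$-tame by Lemma~\ref{lem:chvatal}.

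Next let $f\ge0$ be a split cut for $R$, with integral function $h$. If one of the sets $R\cap\{h\le0\}$ and $R\cap\{h\ge1\}$ is empty, then the other one arises from $R$ by adding the Chv\'atal cut $h-1\ge0$ or $-h\ge0$, respectively. In this case $f\ge0$ is implied by inequalities that we have already treated. If both sets are non-empty, Farkas' lemma yields $f_1,f_2\in V(R)$ and $\lambda_1,\lambda_2\ge0$ with
\[
 f=f_1-\lambda_1h=f_2+\lambda_2(h-1).
\]
If $\lambda_1\lambda_2=0$, then $f\in V(R)$. Otherwise,
\[
 f=\frac{\lambda_2f_1+\lambda_1f_2-\lambda_1\lambda_2}{\lambda_1+\lambda_2}\in E ,
\]
and $f$ is $(2D,95K^3)$-tame by Lemma~\ref{lem:split}.

Thus the result $R'$ of the next round is described by inequalities $f\ge0$ with $f$ ranging over a set $G$, where $V(R)\subseteq G\subseteq E$. All members of $G$ are $(D,3K)$-tame in the case of a Chv\'atal round, and $(2D,95K^3)$-tame in the case of a split round. Since $R'\ne\varnothing$ and $1\in G$, the cone $V(R')$ is the closure of the cone generated by $G$. By Carath\'eodory's theorem, each element of the latter cone is a nonnegative combination of at most $s+1$ members of $G$. So Remark~\ref{rem:tame} gives~\eqref{eq:inv} for $R'$, with parameters
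\[
 \bigl(D,\,3(s+1)K\bigr)\qquad\text{or}\qquad\bigl(2D,\,95(s+1)K^3\bigr),
\]
respectively.

Let $\kappa:=\log(95(s+1))$. The quantity $\log K+\kappa/2$ is at most $3\kappa/2$ initially. A Chv\'atal round increases it by at most $\kappa$, and a split round multiplies it by three. At the end it is therefore at most $3^t(c+\frac32)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a $(c,t)$-exact formulation of $\COR(n)$ of size $s$, and let $Q'$ be the polyhedron obtained after the rounds. Every $xx^T$ with $x\in X$ is a vertex of $\COR(n)$, so we can choose $z(x)\in Q_J$ with $\pi(z(x))=xx^T$.

Let $w$, $b$, $Z_0$, and $Z_1$ be as in Lemma~\ref{lem:hyperplanes}, for the resulting slacks $a_1,\dots,a_s$ and $D=2^t$. The affine function
\[
 F(Y):=w^TYw-2b\sum_{i=1}^nw_iY_{ii}+b^2
\]
satisfies $F(xx^T)=(w^Tx-b)^2$ for all $x\in X$. It is thus nonnegative on $\COR(n)=\pi(Q')$. By Proposition~\ref{prop:rounds}, applied to $F\circ\pi$, the function $(w^Tx-b)^2$ has a truncation $p$ at $1$ with $\|p\|_D\le K$. This truncation equals $0$ on $Z_0$ and $1$ on $Z_1$, so~\eqref{eq:key} applies.

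Write $T:=3^t(c+1)$ and $\ell:=\log(s+n)\ge1$. From $\log(95(s+1))\le8\ell$ we get $\log(1+K)\le1+12T\ell\le13T\ell$. As $D\le T$, we conclude
\[
 n\le52\,T\ell+(6T+8)\,\ell\le70\,T\ell .\qedhere
\]
\end{proof}

The bound passes from faces to polytopes, just as for ordinary extended formulations.

\begin{corollary}\label{cor:faces}
Let $P$ be a rational polytope with a face that is mapped onto $\COR(n)$ by a rational affine map. Then every $(c,t)$-exact formulation of $P$ of size $s$ satisfies $3^t(c+1)\log(s+n)\ge n/70$.
\end{corollary}

\begin{proof}
Add to $Q$ the equation stating that $\pi(z)$ lies in a rational supporting hyperplane that defines the face, and compose $\pi$ with the given map. This is a formulation of $\COR(n)$ of size $s$. Both kinds of rounds are monotone with respect to inclusion, so the new formulation is $(c,t)$-exact as well.
\end{proof}

Fiorini et al.~\cite{FMPTW} showed that the traveling salesman polytope $\TSP(q)$ on $q$ cities has such a face with $n=\Omega(\sqrt q)$. They showed the same for the stable set polytopes of certain graphs with $q$ nodes. We obtain the following.

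\begin{corollary}\label{cor:polytopes}
Let $P$ be the cut polytope of $K_q$ and $N=q$. Alternatively, let $P$ be $\TSP(q)$ or one of the stable set polytopes just mentioned, and $N=\sqrt q$.
\begin{enumerate}
\item For fixed $c$ and $t$, every $(c,t)$-exact formulation of $P$ has size $2^{\Omega(N)}$.
\item Every formulation of $P$ of size polynomial in $q$ has Chv\'atal rank $\Omega(N/\log N)$ and split rank at least $\log_3N-O(\log\log N)$.
\end{enumerate}
\end{corollary}

For the cut polytope, the first statement is optimal up to the constant in the exponent, since this polytope has only $2^{q-1}$ vertices.

\section{Rank relaxations}
\label{sec:rank}

We use the notation of Example~\ref{ex:ctp}. A linear map $\varphi$ on $\F^d$ induces a linear map from $\TP(\B)$ to $\TP(\varphi(\B))$. In~\cite{FKM}, the preimage of $\CTP(\varphi(\B))$ under that map is denoted by $\RP_\varphi(\B)$. The \emph{rank-$r$ relaxation} $\RP_r(\B)$ is the intersection of these polytopes over all $\varphi$ of rank at most $r$, of which finitely many suffice. The first level is described by the LOS inequalities, and it is exact for an encoding of the matching polytope (a result of Kaibel and Trappe quoted in~\cite{FKM}).

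We show that no encoding of the correlation polytope is exact at a low level. This remains true if the relaxation is strengthened by further variables and linear constraints, as suggested in~\cite{FKM}. The proof is a rectangle covering argument in the spirit of~\cite{Yannakakis,FMPTW}.

\begin{theorem}\label{thm:rank}
Let $r\ge1$, let $R\subseteq\R^{\B}\times\R^m$ be a polyhedron, and let $s$ be the size of $\B$ plus the number of inequalities describing $R$. Suppose that an affine map $\pi$ has the following two properties.
\begin{enumerate}
\item Each vertex of $\COR(n)$ is the image of some $(v,y)\in R$ in which $v$ is the incidence vector of a cyclic transversal.
\item The set $\{(v,y)\in R:v\in\RP_r(\B)\}$ is mapped into $\COR(n)$.
\end{enumerate}
Then $(r+1)\log(s+n)\ge n/16$.
\end{theorem}

\begin{proof}
For each $x\in X$, choose a preimage $z(x)$ of $xx^T$ as in the first property, with cyclic transversal $\xi_x$. Let $a_1,\dots,a_s$ be the coordinates $v^i_\omega$ and the slacks of $R$, evaluated at $z(x)$. Apply Lemma~\ref{lem:hyperplanes} with $D=r+1$, and define $F$ as in the proof of Theorem~\ref{thm:main}.

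By Farkas' lemma we have $F\circ\pi=f_R+\sum_\varphi f_\varphi$. Here $f_R$ is nonnegative on $R$, each $\varphi$ has rank at most $r$, and $f_\varphi$ is an affine function of $v$ that is nonnegative on $\RP_\varphi(\B)$. All summands vanish at $z(x)$ for every $x\in Z_0$. We claim that each $x\in Z_1$ lies in a box of order $r+1$ that has all thresholds equal to zero and is disjoint from $Z_0$.

Some summand is positive at $z(x)$. Suppose it is $f_R$. On $R$, this function is a nonnegative combination of $1$ and the slacks of $R$. As $Z_0\ne\varnothing$, one of these slacks is positive at $x$ and vanishes on $Z_0$. This yields the required box.

Suppose it is $f_\varphi$. Write the value of $f_\varphi$ at a transversal $\xi$ as $\gamma_0+\sum_i\gamma_i(\xi(i))$, and let $\zeta:=\xi_{x_0}$ for some $x_0\in Z_0$. The vectors $\varphi(\xi_x(i))+\varphi(\zeta(i))$ sum to zero and lie in a space of dimension at most $r$. Hence the indices $i$ can be partitioned into sets of size at most $r+1$ on each of which these vectors sum to zero. Since $f_\varphi$ is larger at $\xi_x$ than at $\zeta$, one of these sets $H$ satisfies
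\[
 \sum_{i\in H}\bigl(\gamma_i(\xi_x(i))-\gamma_i(\zeta(i))\bigr)>0 .
\]
Consider any $x'$ for which $\xi_{x'}$ agrees with $\xi_x$ on $H$. Replacing the entries of $\xi_{x'}$ on $H$ by those of $\zeta$ strictly decreases $f_\varphi$. The resulting transversal still has a cyclic image under $\varphi$, so its incidence vector lies in $\RP_\varphi(\B)$. Therefore $f_\varphi$ is positive at $\xi_{x'}$, and $x'\notin Z_0$. These points $x'$ form the required box, and the claim is proved.

There are at most $s^{r+1}$ boxes of order $r+1$ with all thresholds zero. Let $p$ be the sum of the indicator functions of those that are disjoint from $Z_0$. With $\ell=\log(s+n)$, inequality~\eqref{eq:key} gives
\[
 n\le4+4(r+1)\ell+\bigl(6(r+1)+8\bigr)\ell\le16(r+1)\ell .\qedhere
\]
\end{proof}

As $R$ may include equations, the theorem passes from faces to polytopes as in Corollary~\ref{cor:faces}.

\begin{corollary}
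Let $P$ and $N$ be as in Corollary~\ref{cor:polytopes}, and let $\B$ be of size polynomial in $q$. If an affine map takes both $\CTP(\B)$ and $\RP_r(\B)$ onto $P$, then $r=\Omega(N/\log N)$.
\end{corollary}

\section{Two further questions on cyclic transversal polytopes}
\label{sec:questions}

The complexity of separating LOS inequalities for variable $d$ was left open in~\cite{FKM}. It turns out to be the same as for $\{0,\frac12\}$-cuts~\cite{CF}.

\begin{proposition}
It is NP-complete to decide whether a given point of $\TP(\B)$ violates some LOS inequality, even if all blocks have two elements.
\end{proposition}

\begin{proof}
Membership in NP is clear. Given a graph on the node set $[m]$ and an integer $\kappa\ge1$, it is NP-complete to decide whether some cut misses fewer than $\kappa$ edges~\cite{GJS}.

Let $e_0,\dots,e_m$ be the unit vectors of $\F^{m+1}$. The first block is $\{0,e_0\}$, and our point has value $1$ at its element $e_0$. For each edge $\{i,j\}$ we add two copies of the block $\{0,e_0+e_i+e_j\}$. In each of them, the point has value $\delta:=1/(2\kappa)$ at the non-zero element.

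Consider~\eqref{eq:los}. If $I$ contains an edge block, then either this block contributes $1$, or it contributes $1-\delta$ and its copy contributes at least $\delta$. So a violated inequality has $I=\{1\}$, and consequently $\eta_0=1$. Its left-hand side is then $1/\kappa$ times the number of edges $\{i,j\}$ with $\eta_i=\eta_j$. This is less than $1$ if and only if the cut defined by $\eta$ misses fewer than $\kappa$ edges.
\end{proof}

It was shown in~\cite{FKM} that $\TSP(5)$ is not a cyclic transversal polytope, and the same was conjectured for more cities. A local version of the necessary condition given there proves the conjecture.

\begin{proposition}
For $q\ge6$, the polytope $\TSP(q)$ is not affinely isomorphic to a cyclic transversal polytope.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be vertices of $\CTP(\B)$, with cyclic transversals $\xi$ and $\zeta$. The cyclic transversals $\tau$ with $\tau(i)\in\{\xi(i),\zeta(i)\}$ for all $i$ give the vertices of a face. This set of transversals is invariant under $\tau\mapsto\tau+\xi+\zeta$. Hence some face containing $u$ and $v$ is invariant under the reflection $y\mapsto u+v-y$. We show that $\TSP(q)$ lacks this property.

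Consider the octahedron with non-adjacent pairs $\{p,p'\}$, $\{a,a'\}$, and $\{b,b'\}$, and its Hamiltonian cycles
\[
 U=(p,a,p',b',a',b),\qquad V=(p,a',p',b,a,b'),\qquad W=(p,a,b',p',a',b).
\]
We identify them with their incidence vectors. The cycles $U$ and $V$ partition the twelve edges. The four rotations about the axis $pp'$ have three edge orbits, and $W$ contains two edges from each orbit. So the average of the four rotated copies of $W$ equals $(U+V)/2$.

All these cycles use one of the edges $pa,pa'$ and one of the edges $pb,pb'$. Replace $p$ by a path on $q-5$ nodes, with one end joined to $a,a'$ and the other end joined to $b,b'$. Then the cycles become tours on $q$ cities, and the identity for the average persists. Thus every face of $\TSP(q)$ that contains $U$ and $V$ contains $W$. But $U+V-W$ contains the triangle on $p',a,b$, so it is not a tour.
\end{proof}

\section{Conclusions}

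Formulations with a bounded number of cutting plane rounds include all extended formulations and describe the matching polytope in polynomial size. We have shown that they still need exponential size for cut polytopes, and size $2^{\Omega(\sqrt q)}$ for traveling salesman and stable set polytopes. Several questions remain.

The standard linearization of $\COR(n)$ has split rank at most $n$, by sequential convexification of its diagonal variables. Our lower bound for formulations of polynomial size is logarithmic in $n$. It would be interesting to know whether the truth is polynomial.

The inequalities $(w^Tx-b)^2\ge0$ that we use have coefficients with up to $O(n)$ bits, and our results concern exact descriptions. We obtain no bound for objective functions with small coefficients, and no integrality gap bounded away from one.

Finally, these inequalities are valid for the basic semidefinite relaxation of $\COR(n)$. The proof of Theorem~\ref{thm:main} therefore shows that a small formulation needs many rounds even to imply this relaxation. For the same reason, it does not apply when the initial relaxation is a spectrahedron. That case will require a different family of hard inequalities.

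\end{document}
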